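\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\title{The length of minimal geodesics in Nielsen's Finsler geometry,
with and without ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How long is the shortest curve from the identity to a typical $n$-qubit
unitary, when a Hamiltonian is charged the $\ell_1$ norm of its Pauli
coefficients? Nielsen introduced this metric as a source of circuit lower
bounds. He showed that most diagonal unitaries have minimal \emph{Pauli}
geodesics of length of order $2^{n/2}$, and left open whether these are
shortest curves, and what effect ancillas have. We determine the minimum
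over all curves, up to a constant factor. With $a$ clean ancilla qubits it
is $\Theta(\sqrt{2^n/(n+a)})$ for diagonal unitaries and
$\Theta(\sqrt{4^n/(n+a)})$ for general unitaries, for all $a$ from zero up
to an exponentially large value. The upper bounds hold for every unitary,
and the lower bounds for all but a doubly exponentially small fraction. We
show in particular that: (a) for most diagonal unitaries the Pauli
geodesics are too long by a factor of order $\sqrt n$, and the minimal
geodesic is not unique; (b) ancillas lower the exponents from $n/2$ to at
most $n/3$, and from $n$ to at most $4n/5$; and (c) the diameter of
$SU(2^n)$ is between $0.54$ and $1.29$ times $2^n/\sqrt{n\ln2}$ for large
$n$. For short evolutions under a Gaussian random Hamiltonian we obtain the
exact leading constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Nielsen~\cite{Nielsen} showed that the number of gates needed to synthesize
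a unitary $U$ is bounded below by the distance from $I$ to $U$ in suitable
right-invariant metrics. The metric he regarded as best motivated is $F_1$,
which charges the Hamiltonian $\sum_\sigma h_\sigma\sigma$ at the rate
$\sum_\sigma|h_\sigma|$, where $\sigma$ runs over the generalized Pauli
matrices. The associated distance, which we write $\ell(U)$, is the least
total angle of Pauli rotations that generates $U$.

The exponential lower bound in~\cite{Nielsen} applies to a restricted class
of curves. If $U$ is diagonal, the curves $e^{-iHt}$ with $H$ diagonal and
$e^{-iH}=U$ are called Pauli geodesics, and for most such $U$ the shortest
of them has length $\Theta(2^{n/2})$. This would be the true distance if
the minimal geodesic were unique, and it was left open how often that
happens.

In this paper we find the order of the true distance, for diagonal and for
general unitaries, together with its dependence on the number of ancillas.

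\subsection{Motivating ideas}

The first idea is that a curve of bounded length carries a bounded amount
of information. A curve of length $L$ can be imitated by about $L^2$
randomly sampled Pauli rotations, and a Pauli matrix on $w$ qubits is named
by $2w$ bits. To reach a typical member of a family with $N$ parameters we
therefore need $L^2w\gtrsim N$. A curve $e^{-iHt}$ does not saturate this
bound. It uses essentially every available Pauli direction, so the choice
of directions conveys nothing, and it has $L^2$ of order $N$.

The second idea recovers the missing factor $w$. Conjugating the Pauli
matrices by a cheap unitary gives a new set of directions, along which we
can move at unit cost after paying a fixed overhead. An exponentially long
curve can afford many such changes. After each one it uses only the
directions that are unusually well aligned with the remaining error.
Ancillas make many more directions available for each payment of the
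overhead.

\subsection{Structure and main results}

Throughout, $D=2^n$. Section~\ref{sec:metric} gives definitions,
Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:upper} constructs short curves. Section~\ref{sec:main}
combines them into the following results.

\textbf{The minimal length, up to a constant factor:} Let $N=D^2$ for
general unitaries, and $N=D$ for diagonal unitaries or Boolean phase
oracles. With $a$ clean ancillas, both the typical and the worst-case
minimal length are
\[
  \Theta\Big(\sqrt{N/(n+a)}\Big)
\]
(Theorem~\ref{thm:main}). This holds for $0\le a\le(D/n)^{2/5}$ in the
general case, and for $0\le a\le D^{1/3}/n^3$ in the other two.

\textbf{Leading constants:} Without ancillas, the diameter and the
Haar-typical distance lie between $\sqrt{8/27}-o(1)$ and $\pi/\sqrt6+o(1)$
times $D/\sqrt{\ln D}$. If $H$ is drawn from the normalized Gaussian
unitary ensemble, $t\to0$, and $tD$ is superpolynomial in $n$, then
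\[
  \ell(e^{-iHt})=(1+o(1))\frac{tD}{\sqrt{2\ln(tD)}}
\]
with high probability (Theorem~\ref{thm:constants}).

\textbf{Pauli geodesics are almost never minimal:} For all but a doubly
exponentially small fraction of diagonal unitaries, the minimal Pauli
geodesic exceeds the distance by a factor $\Omega(\sqrt n)$, and there are
at least two minimal geodesics (Theorem~\ref{thm:pauli}). The same is true
for the penalized metric $F_p$ with a step penalty.

\textbf{Caveats:} Our lower bounds concern typical unitaries, and produce
no explicit hard one. Beyond the stated ranges of $a$ our upper and lower
bounds do not match, although the lower bound $\Omega(N^{1/4})$ holds for
any number of ancillas. The ancillas must start in a known state, so we do
not decide whether $\ell(U\otimes I)=\ell(U)$.

\subsection{Prior work}

The relevant work falls into three groups.

\textbf{Complexity geometry.} Research since~\cite{Nielsen} has
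concentrated on Riemannian metrics that penalize high-weight Pauli
matrices. Nielsen, Dowling, Gu and Doherty~\cite{NDGD} related such metrics
to approximate gate complexity, and Dowling and Nielsen~\cite{Dowling}
studied their geodesics. Brown~\cite{Brown1,Brown2} proved exponential
lower bounds on typical distances. Fang~\cite{Fang} found the typical
distance for a range of cliff penalties, and Liu and Zheng~\cite{Liu} found
the exponential growth rate of the diameter for all exponential cliff
penalties. In Fang's range the curve $e^{-iHt}$ is asymptotically optimal,
in contrast with what we prove for $F_1$. For $F_1$ we know of no earlier
upper bounds of smaller order than the elementary $\sqrt D$ and $D$. An
isolated example of a non-minimal Pauli geodesic, for $F_p$ with a large
penalty, appears in~\cite{Nielsen}.

\textbf{Randomized compilation.} Sampling Pauli rotations in proportion to
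their coefficients is due to Campbell~\cite{Campbell}, and the comparison
of the mean of the sampled unitary with its target is used by Chen
\emph{et al}~\cite{Chen}. The underlying principle is Maurey's empirical
method~\cite{Pisier}. The order of magnitude of our lower bounds follows
quite directly from these ideas. The constants require a version in which
long blocks of samples are unordered. Our main contribution is to show that
the resulting bounds are attained.

\textbf{Synthesis and approximation.} Trade-offs between ancillas and $T$
gates were developed by Low, Kliuchnikov and Schaeffer~\cite{LKS}. At fixed
accuracy the optimal $T$ count is $\Theta(\sqrt D)$ for diagonal
unitaries~\cite{GKW} and $\Theta(D)$ in general~\cite{Berry}. Our
ancilla-assisted lengths are exponentially smaller than these counts. From
this literature we borrow unary encoding of an address, flattening by signs
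and Walsh transforms~\cite{GKW,Yuan}, and the observation that $m$ Pauli
rotations are described by $O(m^2+mn)$ bits however many ancillas they
touch. Our iterations are versions of matching pursuit~\cite{Mallat} and of
the method of Lyubarskii and Vershynin~\cite{LV}. The gain of a square root
of a logarithm from an enlarged set of directions is familiar from random
polytopes~\cite{Gluskin}. Changes of basis are also used to reduce Pauli
$\ell_1$ norms in quantum chemistry~\cite{Koridon}.

\section{The metric and its elementary properties}
\label{sec:metric}

For a matrix $A=\sum_\sigma a_\sigma\sigma$ on $w$ qubits let
\[
 |A|_1=\sum_\sigma|a_\sigma|,\qquad
 \langle A,B\rangle=2^{-w}\tr(A^\dagger B),\qquad
 |A|_2=\langle A,A\rangle^{1/2},
\]
and let $\|A\|$ be the operator norm. We count $I$ among the Pauli matrices
and work in $U(2^w)$. A piecewise smooth curve with $dV/dt=-iH(t)V$ has
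length $\int|H(t)|_1\,dt$, and $\ell(U)$ is the infimum of the lengths of
curves from $I$ to $U$. Using $|\cdot|_2$ instead gives the bi-invariant
Riemannian distance $r(U)$. Its geodesics from $I$ are one-parameter
subgroups, so
\[
  r(U)=\min\{|H|_2:e^{-iH}=U\}\le\pi .
\]
To include $a$ clean ancillas, let $J|\psi\rangle=|\psi\rangle|0^a\rangle$
and define
\[
  \ell_a(U)=\inf\{\ell(W):W\in U(2^{n+a}),\ WJ=JU\}.
\]
Then $\ell_0=\ell$, and $\ell_a$ is non-increasing in $a$.

We call $I-2\Pi$ an \emph{elementary reflection} if $\Pi$ is a product of
commuting projectors of the form $(I\pm\sigma)/2$. Multiply controlled
Pauli gates are examples.

\begin{proposition}\label{prop:basic}
(a) $\ell_a(UV)\le\ell_a(U)+\ell_a(V)$, and $\ell_a$ is invariant under
inversion and under Clifford conjugation.

(b) If $H$ has at most $M$ Pauli terms, then
$\ell(e^{-iH})\le|H|_1\le\sqrt M\,|H|_2$.

(c) $\|A\|\le|A|_1$ and $|AB|_1\le|A|_1|B|_1$. An elementary reflection has
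$\ell\le\pi$.

(d) $r(e^{iA}e^{-iH})\le|H-A|_2$ for Hermitian $A$ and $H$.

(e) For $U\in SU(D)$, the $F_1$ distance from $I$ to $U$ within $SU(D)$
lies between $\ell(U)$ and $\ell(U)+2\pi n$.
\end{proposition}

\textbf{Proof:} Part (a) follows by concatenating and reversing curves, and
from the fact that Clifford conjugation permutes the Pauli matrices up to
sign. Part (b) is Cauchy--Schwarz. For (c), Pauli matrices are unitary and
multiply to Pauli matrices up to phase. Hence $|\Pi|_1\le1$, and
$I-2\Pi=e^{i\pi\Pi}$. For (d), Duhamel's formula shows that the curve
$e^{iA}e^{-i(A+u(H-A))}$, $0\le u\le1$, has speed at most $|H-A|_2$.

For (e), delete the identity component of $H(t)$. This does not lengthen
the curve, which now stays in $SU(D)$ and ends at $e^{-2\pi ij/D}U$ for
some integer $0\le j<D$. The projector $\Pi$ onto the first $j$ basis
states is a sum of at most $n$ subcube projectors, so $|\Pi|_1\le n$. The
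traceless Hamiltonian $2\pi(\Pi-jI/D)$ supplies the missing phase at cost
at most $2\pi n$. \qed

We consider three ensembles: Haar random unitaries, uniformly random
diagonal unitaries, and the Boolean phase oracles
$\sum_z(-1)^{f(z)}|z\rangle\langle z|$ with $f$ uniformly random. We set
$N=D^2$ for the first and $N=D$ for the others. A global phase changes
$\ell_a$ by at most $\pi$. Together with (e), this transfers our results
for the first two ensembles to $SU(D)$.

\section{Lower bounds valid for all curves}
\label{sec:lower}

In this section we replace an arbitrary curve by a random element of a
small finite set (Subsection~\ref{subsec:sampling}). We then apply this to
the three ensembles (Subsection~\ref{subsec:ensembles}) and to Gaussian
Hamiltonians (Subsection~\ref{subsec:gue}). Standard probabilistic facts,
labelled (P1)--(P5), are stated in the Appendix.

\subsection{Sampling a curve}
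\label{subsec:sampling}

\begin{lemma}\label{lem:sample}
Let $W$ act on $w$ qubits, with $\ell(W)<L$. Let $K\ge4L$ and $s\ge1$ be
integers, and put $m=Ks$, $L'=L(1+2L/K)$ and $\theta=L'/m$. There are
independent random signed Pauli matrices $\sigma_{kj}$ such that
\[
 V=V_K\cdots V_1,\qquad V_k=\exp\Big(-i\theta\sum_{j=1}^s\sigma_{kj}\Big),
\]
satisfies $\|\E V-W\|\le L'^2/2m$. For fixed $w,K,s,\theta$ there are at
most $e^\Gamma$ products of this form, where
\begin{equation}\label{eq:count}
  \Gamma=m\ln\big(e(1+2\cdot4^w/s)\big).
\end{equation}
\end{lemma}

\textbf{Proof:} Cut a curve to $W$ into $K$ arcs of length at most
$\delta=L/K\le1/4$, so that $W=W_K\cdots W_1$. Since $|\cdot|_1$ is
submultiplicative, the Dyson series gives $|W_k-I|_1\le e^\delta-1<1$. The
power series of the logarithm then gives $W_k=e^{-i\Omega}$, with $\Omega$
Hermitian and
\[
  |\Omega|_1\le-\ln(2-e^\delta)\le\delta(1+2\delta)=s\theta .
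\]
So $\Omega/s\theta$ is the mean of a random signed Pauli matrix. Let
$\sigma_{k1},\dots,\sigma_{ks}$ be independent copies of it, and put
$\Omega'=\theta\sum_j\sigma_{kj}$ and $B=\Omega'-\Omega$. Then $\E B=0$,
and $\E B^2\le s\theta^2I$ because $\sigma_{kj}^2=I$. Two applications of
Duhamel's formula give
\[
 V_k-W_k=-i\int_0^1e^{-i(1-u)\Omega}Be^{-iu\Omega}\,du
 -\int_0^1\!\!\int_0^u
 e^{-i(1-u)\Omega}Be^{-i(u-v)\Omega'}Be^{-iv\Omega}\,dv\,du .
\]
The first term has mean zero. In the second, the outer exponentials are not
random, and for fixed unit vectors $\phi,\psi$ we have
$\E\,\|B\phi\|\,\|B\psi\|\le s\theta^2$. Thus
$\|\E V_k-W_k\|\le s\theta^2/2$. By independence
$\E V=\E V_K\cdots\E V_1$. Each factor is a contraction, so the errors add,
to at most $Ks\theta^2/2=L'^2/2m$.

Finally, $V_k$ depends only on a multiset of $s$ elements chosen from
$2\cdot4^w$. There are at most $(e(1+2\cdot4^w/s))^s$ of these. \qed

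\subsection{Typical unitaries}
\label{subsec:ensembles}

The next bound allows both ancillas and a constant error.

\begin{proposition}\label{prop:lower}
Let $n$ be sufficiently large.

(a) For each ensemble and each $a\ge0$, all but a fraction $e^{-N/8}$ of
the unitaries $U$ have the following property. Every $W$ on $n+a$ qubits
with $\|WJ-JU\|\le1/8$ satisfies
\begin{equation}\label{eq:lower}
  \ell(W)\ge\frac1{13}\max\Big\{\sqrt{N/(n+a)},\ N^{1/4}\Big\}.
\end{equation}

(b) For fixed $0<c<\sqrt{8/27}$, a Haar random $U$ has
$\ell(U)\ge cD/\sqrt{\ln D}$, except with probability $e^{-\Omega(N)}$.
\end{proposition}

\textbf{Proof:} (a) Let $L\ge1$ be the right-hand side
of~(\ref{eq:lower}), and suppose some such $W$ has $\ell(W)<L$. Apply
Lemma~\ref{lem:sample} with $s=1$ and $K=m=\lceil8L^2\rceil\le9L^2$. Then
$L'\le5L/4$ and $\|\E V-W\|\le1/8$, so some outcome $V$ has
$\re\langle U,J^\dagger VJ\rangle\ge3/4$.

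We count the possible matrices $J^\dagger VJ$ in two ways. Listing the $m$
signed Pauli matrices gives at most $4^{m(n+1+a)}$. Alternatively, write
the $j$th one as $i^{e_j}P_j\otimes X^{u_j}Z^{v_j}$, with
$u_j,v_j\in\mathbb F_2^a$, and expand each rotation as
$\cos\theta-i\sigma_j\sin\theta$. The term indexed by
$T\subseteq\{1,\dots,m\}$ contributes to $J^\dagger VJ$ only if
$\sum_{j\in T}u_j=0$. These sets $T$ form a subspace of $\mathbb F_2^m$,
for which there are at most $2^{m^2}$ choices. The contributions are
determined by the pairs $(e_j,P_j)$ and the $m^2$ bits $v_j\cdot u_k$. This
gives at most $4^{m(n+1+m)}$ matrices.

If the first term attains the maximum in~(\ref{eq:lower}), then
$m(n+1+a)\le18N/169<N/9$. If the second does, then $m(n+1+m)\le2m^2<N/9$.
By (P1) and the union bound, the exceptional fraction is at most
$4^{N/9}e^{-9N/32}\le e^{-N/8}$.

(b) Suppose $\ell(U)<L=cD/\sqrt{\ln D}$. Take $K=\lceil nL\rceil$ and
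$s=\lceil3L^2/2K\rceil$. Then $m=(3/2+o(1))L^2$ and $L'=(1+o(1))L$, so some
outcome has $\re\langle U,V\rangle\ge2/3-o(1)$. Since $s=D^{1-o(1)}$,
Equation~(\ref{eq:count}) gives
$\Gamma=(1+o(1))m\ln D=(3c^2/2+o(1))N$. By (P1) the probability is at most
$\exp[(3c^2/2-4/9+o(1))N]$. \qed

\subsection{Gaussian Hamiltonians}
\label{subsec:gue}

By a \emph{Gaussian Hamiltonian} we mean $H=\sum_\sigma h_\sigma\sigma$,
where the $N=D^2$ coefficients are independent centred Gaussians of
variance $1/N$. We consider times $t=t(n)>0$ satisfying
\begin{equation}\label{eq:times}
  t\to0,\qquad \ln(tD)/\ln n\to\infty .
\end{equation}
For example, $t=1/n$ and $t=D^{-0.99}$ both qualify.

\begin{proposition}\label{prop:gue}
Assume~(\ref{eq:times}) and fix $0<c<1$. With probability tending to one,
$\ell(e^{-iHt})\ge c\,tD/\sqrt{2\ln(tD)}$.
\end{proposition}

\textbf{Proof:} Put $R=tD$, $L=cR/\sqrt{2\ln R}$ and
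$\omega=\min(n,t^{-1/2})$, so that $\omega\to\infty$ and $\omega t\to0$. In
Lemma~\ref{lem:sample} take $K=\lceil nL\rceil$ and
$s=\lceil L^2/\omega t^2K\rceil$. Then $s\ge c^2N/4n^3R\to\infty$, and
therefore
\[
  v\equiv L'^2/m=(1+o(1))\omega t^2,\qquad \Gamma\le(1+o(1))\,m\ln R .
\]
Define $G(V)=\re\langle-iH,V-I\rangle$. For fixed $V$ this is a centred
Gaussian of variance at most $|V-I|_2^2/N$. Fix $\epsilon>0$ with
$c^2(1+\epsilon)<1$. Except with probability $e^{-\epsilon\Gamma}\to0$, all
the products counted in Lemma~\ref{lem:sample} satisfy
\begin{equation}\label{eq:maximal}
  G(V)\le|V-I|_2\sqrt{2(1+\epsilon)\Gamma/N}.
\end{equation}
By (P5) we may also assume $|H|_2=1+o(1)$ and $\|H\|\le3$.

Fix such an $H$, let $U=e^{-iHt}$, and suppose $\ell(U)<L$. Let $V$ be the
random product supplied by the lemma. We have
$G(U)=\langle H,\sin Ht\rangle\ge t|H|_2^2-t^3\|H\|^4/6$ and
$|\E G(V)-G(U)|\le|H|_2v/2=o(t)$. Hence $\E G(V)\ge(1-o(1))t$.

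On the other hand, $\E|V-U|_2^2=2-2\re\langle U,\E V\rangle\le v$ and
$|U-I|_2\le2t=o(\sqrt v)$. So $\E|V-I|_2\le(1+o(1))\sqrt v$, and
averaging~(\ref{eq:maximal}) gives
\[
 \E G(V)\le(1+o(1))\sqrt{2(1+\epsilon)\,vm\ln R/N}
 =(1+o(1))\,c\sqrt{1+\epsilon}\;t .
\]
This is a contradiction for large $n$. \qed

\section{Constructing short curves}
\label{sec:upper}

We begin by producing a large supply of cheap directions
(Subsection~\ref{subsec:frames}). We use them to reach diagonal unitaries
in Subsection~\ref{subsec:diagonal}, and general unitaries in
Subsections~\ref{subsec:descent} and~\ref{subsec:general}. All the curves
reach their targets exactly.

\subsection{Frames}
\label{subsec:frames}

Fix $a$. We call an orthonormal family of Hermitian matrices $Q_j$ a
\emph{frame with overhead $h$} if
\[
  \ell_a\Big(\exp\Big(-i\sum_j\alpha_jQ_j\Big)\Big)\le\sum_j|\alpha_j|+h
  \qquad\mbox{for all real }\alpha_j .
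\]
Any set of Pauli matrices is a frame with overhead zero. A subfamily of a
frame is a frame, and conjugating a frame by $S$ adds at most $2\ell(S)$ to
its overhead.

Single out $k$ control qubits, and put $b=2^k$. Let $\Pi_x$,
$x\in\{0,1\}^k$, be the projectors onto their computational basis, or onto
their Hadamard basis. A \emph{pattern} is a function
$\xi:\{0,1\}^k\to\{\pm1\}$, and we write $\hat\xi=\sum_x\xi(x)\Pi_x$.

\begin{lemma}\label{lem:frames}
Let $P$ range over a set of Pauli matrices on the remaining qubits, and let
$\xi_P$ be patterns. The matrices $\hat\xi_P\otimes P$ form a frame with
overhead $2\pi b$ in either of these cases:

(a) $a\ge b$;

(b) $a=0$, the $\xi_P$ are all equal, and some Pauli matrix $R$ on the
remaining qubits anticommutes with every $P$.
\end{lemma}

\textbf{Proof:} Orthonormality is clear. In case (a), label $b$ ancillas by
the strings $x$. Let $E$ flip ancilla $x$ controlled on $\Pi_x$, for each
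$x$. This is a product of $b$ commuting elementary reflections. Let $Z_\xi$
be the product of $Z$ over the ancillas with $\xi(x)=-1$. Then
$E(I\otimes P\otimes Z_\xi)EJ=J(\hat\xi\otimes P)$. Hence
\[
  E\exp\Big(-i\sum_P\alpha_P\,I\otimes P\otimes Z_{\xi_P}\Big)E
\]
implements the required unitary, at cost at most $\sum_P|\alpha_P|+2\pi b$.

In case (b), let $E$ apply $R$ controlled on $\Pi_x$, for each $x$ with
$\xi(x)=-1$. Then $\ell(E)\le\pi b$ and $E(I\otimes P)E=\hat\xi\otimes P$.
\qed

With ancillas, all $2^b$ patterns are thus available at once. Without
ancillas they must be visited one at a time.

\subsection{Diagonal unitaries}
\label{subsec:diagonal}

\begin{proposition}\label{prop:diagonal}
Let $b=2^k$. Every diagonal $U$ satisfies
\[
 \ell_b(U)\le25\sqrt{D/b}+O(n^4b),\qquad
 \ell(U)\le25\sqrt{D/b}+O(n^4b\,2^b).
\]
\end{proposition}

\textbf{Proof:} Let the entries of $U$ be $e^{-i\theta(z)}$, with
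$|\theta|\le\pi$. Averaging over one bit at a time gives
\[
  \theta(z)=\theta_0+\sum_{j=1}^n(-1)^{z_j}g_j(z_1,\dots,z_{j-1}),
  \qquad|\theta_0|,|g_j|\le\pi .
\]
So it is enough to treat $\exp(-ig\otimes Z)$, where $g$ is a function on
$M=2^{j-1}$ points with $|g|\le\pi$. If $M\le b$ the cost is at most
$\pi\sqrt b$. Otherwise split the argument of $g$ as $(x,y)$, with
$x\in\{0,1\}^k$ and $y$ taking $M'=M/b$ values, and write $g_x(y)=g(x,y)$.
Norms and inner products of functions of $y$ are normalized by averaging.

Suppose $|g_x|_2\le\rho$ for every $x$. We describe one round of a
procedure that reduces $\rho$. For a polynomial $f_x$ over $\mathbb F_2$ of
degree at most two, put
\[
  c_v(x)=\avg_y(-1)^{f_x(y)+v\cdot y}g_x(y).
\]
If $f_x$ is uniformly random, (P2) and (P3) give
$\E|c_v(x)|\ge|g_x|_2/\sqrt{3M'}$. For each $x$ we may therefore fix $f_x$
so that $\sum_v|c_v(x)|\ge\sqrt{M'/3}\,|g_x|_2$. Let $\xi_v(x)=\pm1$ be the
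sign of $c_v(x)$, and define
\[
  T_x(y)=\frac{(-1)^{f_x(y)}}{\sqrt{M'}}\sum_v\xi_v(x)(-1)^{v\cdot y}.
\]
Then $|T_x|_2=1$ and $\langle T_x,g_x\rangle\ge|g_x|_2/\sqrt3$. With
$\alpha=\rho/\sqrt3$ we obtain
\begin{equation}\label{eq:round}
 |g_x-\alpha T_x|_2^2\le|g_x|_2^2-\tfrac23\rho|g_x|_2+\tfrac13\rho^2
 \le\tfrac23\rho^2 ,
\end{equation}
where the last step uses convexity in $|g_x|_2\in[0,\rho]$.

To implement $\exp(-i\alpha T\otimes Z)$, let $C$ flip the target qubit
when $f_x(y)=1$. One elementary reflection for each $x$ and each monomial
gives $\ell(C)\le\pi bn^2$. Moreover
\[
  \alpha T\otimes Z=
  C\Big(\frac\alpha{\sqrt{M'}}\sum_v\hat\xi_v\otimes Z^v\otimes Z\Big)C .
\]
With $b$ ancillas, Lemma~\ref{lem:frames}(a) bounds the cost by
$\alpha\sqrt{M'}+O(bn^2)$. Without ancillas, sort the terms, which commute,
into at most $2^b$ groups according to their pattern. Apply
Lemma~\ref{lem:frames}(b) to each group, with $R=X$ on the target. The cost
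is then $\alpha\sqrt{M'}+O(bn^2+b2^b)$.

Start with $\rho=\pi$ and perform $2n$ rounds, each time replacing $g$ by
$g-\alpha T$ and $\rho$ by $\sqrt{2/3}\,\rho$. By~(\ref{eq:round}) and
Proposition~\ref{prop:basic}(b), the final remainder costs at most
$\sqrt M\,\pi(2/3)^n\le\pi$. The values of $\alpha$ sum to less than $10$,
so the main terms contribute at most $10\sqrt{M/b}$. Summing over $j$
completes the proof. \qed

\subsection{Descent on the unitary group}
\label{subsec:descent}

For general unitaries successive corrections do not commute.
Proposition~\ref{prop:basic}(d) lets us iterate without estimating any
commutators.

\begin{lemma}\label{lem:descent}
Suppose that for every Hermitian $H$ with $|H|_2=1$ there is a frame with
overhead $h$ such that
\begin{equation}\label{eq:capture}
  |\langle Q_j,H\rangle|\ge1/\Lambda\ \mbox{ for all }j,\qquad
  \sum_j\langle Q_j,H\rangle^2\ge\kappa>0 .
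\end{equation}
Then for every $U$ and every $0<\eta\le1$,
\[
  \ell_a(U)\le\frac{\Lambda\,r(U)}{1-\eta/2}
  +h\Big\lceil\frac{2\ln(\pi D)}{\eta\kappa}\Big\rceil+1 .
\]
\end{lemma}

\textbf{Proof:} Write $U=e^{-irH}$, with $r=r(U)$ and $|H|_2=1$. Take the
frame for $H$, and set
\[
 q=\sum_j\langle Q_j,H\rangle^2,\qquad
 A=\eta r\sum_j\langle Q_j,H\rangle Q_j,\qquad U'=e^{iA}U .
\]
Then $|rH-A|_2^2=r^2(1-(2\eta-\eta^2)q)$, so
$r(U')\le r(1-\eta(1-\eta/2)q)$. Also
$\sum_j|\langle Q_j,H\rangle|\le\Lambda q$, which gives
\[
  \ell_a(e^{-iA})\le\eta r\Lambda q+h
  \le\frac{\Lambda\,(r(U)-r(U'))}{1-\eta/2}+h .
\]
Repeat with $U'$ in place of $U$. The first terms telescope. Each step
multiplies $r$ by at most $e^{-\eta\kappa/2}$, so within
$\lceil2\ln(\pi D)/\eta\kappa\rceil$ steps we have $r\le1/D$. The remainder
then costs at most $1$, by Proposition~\ref{prop:basic}(b). \qed

To find frames satisfying~(\ref{eq:capture}), we spread out $H$ using
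random signs. Take the first $k<n$ qubits as controls, with $\Pi_x$ in the
Hadamard basis. Let $\mathcal P$ be the set of non-diagonal Pauli matrices
on the other qubits, so $|\mathcal P|\le(D/b)^2$. Let $H'$ be the component
of $H$ along the matrices $\sigma\otimes P$ with $P\in\mathcal P$. The rest
of $H$ has at most $bD$ Pauli terms.

Let $S=\sum_z(-1)^{f(z)}|z\rangle\langle z|$, where $f$ is a uniformly
random polynomial of degree at most three. Each monomial gives an
elementary reflection, so $\ell(S)\le\pi n^3$ for $n\ge2$. Define the real
numbers $c_P(x)=b\langle\Pi_x\otimes P,SHS\rangle$. Then
\begin{equation}\label{eq:overlap}
  \langle S(\hat\xi\otimes P)S,H\rangle=\avg_x\xi(x)c_P(x).
\end{equation}

\begin{lemma}\label{lem:moments}
The number $\mu_P=\E\,c_P(x)^2$ does not depend on $x$, and
\[
  \sum_{P\in\mathcal P}\mu_P=|H'|_2^2/b,\qquad
  \E\,c_P(x)^4\le81\mu_P^2 .
\]
\end{lemma}

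\textbf{Proof:} Adding a fixed polynomial of degree at most three to $f$
does not change its distribution. Since $\Pi_x=Z^x\Pi_0Z^x$, the
distribution of $c_P(x)$ does not depend on $x$. Also $c_P(x)$ is a
polynomial of degree at most two in the signs $(-1)^{f(z)}$, so (P2) and
(P3) give the fourth moment bound.

From $\Pi_x=b^{-1}\sum_u(-1)^{u\cdot x}X^u$ and Parseval's identity,
\begin{equation}\label{eq:parseval}
  \mu_P=\sum_{u\in\{0,1\}^k}\E\langle X^u\otimes P,SHS\rangle^2 .
\end{equation}
Sort the non-diagonal Pauli matrices, proportional to $X^wZ^v$ with
$w\ne0$, into classes according to $w$ and the parity of $w\cdot v$. Each
class has $D/2$ members. It spans the Hermitian matrices supported on the
entries $(z,z+w)$ that are real (even parity) or imaginary (odd parity).
Conjugation by $S$ preserves this space, and hence the norm of the
component of $H$ in it.

Within a class, $\E\langle\sigma,SHS\rangle^2$ is constant. Indeed, suppose
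$w\cdot v'=0$ and $w_j=1$. The quadratic $f_0(z)=z_j(v'\cdot z)$ satisfies
$f_0(z+w)+f_0(z)=v'\cdot z$, so conjugation by $(-1)^{f_0}$ carries
$X^wZ^v$ to $X^wZ^{v+v'}$.

The classes making up $H'$ are those for which $w$ is nonzero on the last
$n-k$ bits. In each of them exactly $D/2b$ members have the form
$X^u\otimes P$, a fraction $1/b$. Summing~(\ref{eq:parseval}) over $P$
gives the result. \qed

\subsection{General unitaries}
\label{subsec:general}

\begin{proposition}\label{prop:general}
(a) If $b=2^k\le\sqrt D$, every $U$ satisfies
\[
  \ell_b(U)\le36\pi D/\sqrt b+O\big(nb(b+n^3)\big).
\]
(b) For each $\epsilon>0$ there are $\lambda_0$ and $n_0$ such that, for
$n\ge n_0$ and $\lambda_0\le\lambda\le\sqrt{2n}$, every $U$ satisfies
\[
  \ell(U)\le(1+\epsilon)\,r(U)D/\lambda+n^{12}e^{(1+\epsilon)\lambda^2/2}.
\]
\end{proposition}

\textbf{Proof of (a):} We verify~(\ref{eq:capture}) with
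$\Lambda=18D/\sqrt b$, $\kappa=1/(324b)$ and $h=2\pi(b+n^3)$.
Lemma~\ref{lem:descent} with $\eta=1$ then gives the claim.

\textbf{Case: $|H'|_2^2<1/2$.} The Pauli terms of $H-H'$ have total squared
weight above $1/2$. Those smaller than $1/\Lambda$ account for at most
$bD/\Lambda^2\le1/324$. The others form the required frame.

\textbf{Case: $|H'|_2^2\ge1/2$.} Let $\xi_P(x)$ be the sign of $c_P(x)$.
The overlap~(\ref{eq:overlap}) is then $\gamma_P=\avg_x|c_P(x)|$. By
Lemma~\ref{lem:moments} and (P3),
$\E\gamma_P^2\ge(\E\gamma_P)^2\ge\mu_P/81$. We may thus fix $S$ with
$\sum_P\gamma_P^2\ge1/(162b)$. The terms with $\gamma_P<1/\Lambda$
contribute at most $(D/b)^2/\Lambda^2=1/(324b)$. By
Lemma~\ref{lem:frames}(a), the remaining matrices
$S(\hat\xi_P\otimes P)S$ form the required frame. \qed

\textbf{Proof of (b):} Fix $0<\eta<1/4$ with
$(1-\eta/2)\sqrt{1-3\eta}\ge1/(1+\epsilon)$. Let $b$ be the power of two in
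$[n^3,2n^3)$, let $\lambda_0\ge1$ be as in (P4), and put
$p=e^{-(1+\epsilon)\lambda^2/2}$. We verify~(\ref{eq:capture}) with
\[
  \Lambda=\frac D{\lambda\sqrt{1-3\eta}},\qquad
  \kappa=\frac{\eta p}{nb^2},\qquad h=2\pi(b+n^3).
\]
Lemma~\ref{lem:descent} then gives the claim, since its overhead term is
$O(n^{11}/p)$.

\textbf{Case: $|H'|_2^2<1-\eta$.} As before, we use the Pauli terms of
$H-H'$. Their squared weight exceeds $\eta$, and the small ones account for
at most $bD/\Lambda^2=o(1)$.

\textbf{Case: $|H'|_2^2\ge1-\eta$.} Let $A_P=\avg_xc_P(x)^2$ and
$B_P=\avg_xc_P(x)^4$. Call $P$ \emph{good} if
\[
  A_P\ge(1-3\eta)b/D^2\qquad\mbox{and}\qquad B_P\le81A_P^2/\eta^2 .
\]
The $P$ failing the first condition contribute at most $(1-3\eta)/b$ to
$\sum_PA_P$. Those failing the second have $A_P\le\eta\sqrt{B_P}/9$. Since
$\E\sqrt{B_P}\le9\mu_P$, their expected contribution is at most $\eta/b$.
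As $\E\sum_PA_P\ge(1-\eta)/b$, we may fix $S$ so that
\[
  \sum_{P\ \mathrm{good}}A_P\ge\eta/b .
\]

Now choose a single pattern $\xi$ uniformly at random, and let $Y_P$ be the
overlap~(\ref{eq:overlap}). For good $P$ we have
$Y_P=\sqrt{A_P/b}\,\sum_xa_x\xi(x)$, where $a_x=c_P(x)/\sqrt{bA_P}$. These
weights satisfy
\[
  \sum_xa_x^2=1,\qquad
  \max_x|a_x|\le\Big(\frac{B_P}{bA_P^2}\Big)^{1/4}=O(n^{-3/4}).
\]
So $\lambda\max_x|a_x|\to0$, and (P4) shows that
$Y_P\ge\lambda\sqrt{A_P/b}$ with probability at least $p$. On that event
$Y_P\ge1/\Lambda$ and $Y_P^2\ge A_P/b$. Hence some $\xi$ has
\[
  \sum_{P:\,Y_P\ge1/\Lambda}Y_P^2\ge\eta p/b^2 .
\]
Each $P\in\mathcal P$ anticommutes with some single-qubit $Z_j$. For one
value of $j$, the $P$ anticommuting with $Z_j$ carry at least a fraction
$1/n$ of this sum. By Lemma~\ref{lem:frames}(b), the corresponding matrices
$S(\hat\xi\otimes P)S$ form the required frame. \qed

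\section{The length of minimal geodesics}
\label{sec:main}

We now combine the bounds of the last two sections, and compare the result
with the Pauli geodesics.

\subsection{Matching bounds}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
large $n$. Let $0\le a\le(D/n)^{2/5}$ for the Haar ensemble, and
$0\le a\le D^{1/3}/n^3$ for the diagonal and Boolean ensembles. Then
\[
  \frac1{13}\sqrt{\frac N{n+a}}\le\ell_a(U)\le C\sqrt{\frac N{n+a}} .
\]
The upper bound holds for every $U$ in the ensemble, and the lower bound
for all but a fraction $e^{-N/8}$.
\end{theorem}

\textbf{Proof:} The lower bound is Proposition~\ref{prop:lower}(a).

If $a\le n$, ignore the ancillas. For diagonal $U$ use
Proposition~\ref{prop:diagonal}, with $b$ the largest power of two not
exceeding $n/4$. The overhead is $O(n^5D^{1/4})$. For general $U$ use
Proposition~\ref{prop:general}(b) with $\epsilon=1/2$ and
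$\lambda^2=\ln D$. The overhead is $n^{12}D^{3/4}$. Both overheads are
negligible.

If $a>n$, let $b$ be the largest power of two not exceeding $a$, so
$b>(n+a)/4$. Use Propositions~\ref{prop:diagonal}
and~\ref{prop:general}(a). The limits on $a$ give $n^4b\le\sqrt{D/b}$ in
the diagonal case, and $nb(b+n^3)=O(D/\sqrt b)$ in the general case. \qed

At the ends of these ranges, every diagonal unitary is reached in length
$O(n^{3/2}2^{n/3})$, and every unitary in length $O(n^{1/5}2^{4n/5})$.

\begin{theorem}\label{thm:constants}
(a) Fix $\epsilon>0$. For large $n$,
\[
  \big(\sqrt{8/27}-\epsilon\big)\frac D{\sqrt{\ln D}}\le\ell(U)\le
  \Big(\frac\pi{\sqrt6}+\epsilon\Big)\frac D{\sqrt{\ln D}} .
\]
The upper bound holds for every $U$, and the lower bound outside a set of
Haar measure $e^{-\Omega(D^2)}$.

(b) If $H$ is a Gaussian Hamiltonian and $t$ satisfies~(\ref{eq:times}),
then
\[
  \frac{\sqrt{2\ln(tD)}}{tD}\,\ell(e^{-iHt})\to1
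  \qquad\mbox{in probability.}
\]
\end{theorem}

\textbf{Proof:} The lower bounds are Propositions~\ref{prop:lower}(b)
and~\ref{prop:gue}. For the upper bounds, put $R=D$ in (a) and $R=tD$ in
(b). Apply Proposition~\ref{prop:general}(b) with a small parameter
$\epsilon'$ and $\lambda^2=2(1-\epsilon')\ln R$. The overhead is
$n^{12}R^{1-\epsilon'^2}=o(R/\sqrt{\ln R})$, so
\[
  \ell(U)\le\frac{1+\epsilon'}{\sqrt{1-\epsilon'}}\,
  \frac{r(U)D}{\sqrt{2\ln R}}+o\Big(\frac R{\sqrt{\ln R}}\Big).
\]
In (a), the average of $r(e^{i\phi}U)^2$ over $\phi$ is $\pi^2/3$. At a
cost of at most $\pi$ we may therefore assume $r(U)\le\pi/\sqrt3$. In (b),
$r(e^{-iHt})\le t|H|_2=(1+o(1))t$. Now let $\epsilon'\to0$. \qed

For comparison, the Gaussian evolution itself has length
$t|H|_1=(\sqrt{2/\pi}+o(1))\,tD$.

\subsection{Pauli geodesics are not minimal}

Here we work in $SU(D)$. The metric $F_p$ of~\cite{Nielsen} multiplies
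$|h_\sigma|$ by a penalty $p_\sigma$. We take the step penalty, equal to
$1$ for weight at most two and to $q$ otherwise, with
$1\le q\le2^{\sqrt D}$. The case $q=1$ is $F_1$. Nielsen constructs smooth
Finsler metrics $F_{p\Delta}$ that are invariant under Pauli conjugation,
and that satisfy $F_p\le F_{p\Delta}\le2F_p$ whenever
$\Delta\sum_\sigma p_\sigma\le1/2$. Fix any such $\Delta>0$.

\begin{theorem}\label{thm:pauli}
For large $n$, all but a fraction $(e/\pi)^D$ of the diagonal
$U\in SU(D)$ have the following properties.

(a) For both $F_p$ and $F_{p\Delta}$, every curve of diagonal unitaries
from $I$ to $U$, and in particular the minimal Pauli geodesic, is longer
than the distance from $I$ to $U$ by a factor $\Omega(\sqrt n)$.

(b) There are at least two minimal $F_{p\Delta}$ geodesics from $I$ to $U$.
\end{theorem}

\textbf{Proof:} We first recall the volume argument of~\cite{Nielsen},
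which is credited there to Regev. A diagonal curve in $U(D)$ of length at
most $\rho$ ends at $e^{-i\theta}$, where $\theta=\sum_vh_vZ^v$ and
$\sum_vp_v|h_v|\le\rho$. In the co-ordinates $\theta(z)$ this set has
volume $D^{D/2}(2\rho/\bar p)^D/D!$. Here $\bar p$ is the geometric mean of
the $p_v$, and $\bar p\ge q^{1-n^2/D}\ge q/2$. The torus has volume
$(2\pi)^D$. Taking $\rho=q\sqrt D/2$, such curves reach at most a fraction
$(e/\pi)^D$ of it. A global phase costs at most $\pi$. So, apart from the
same fraction of diagonal $U\in SU(D)$, every diagonal curve to $U$ has
length at least $q\sqrt D/2-\pi$.

By Theorem~\ref{thm:main} and Proposition~\ref{prop:basic}(e), the distance
in either metric is at most $2q(\ell(U)+2\pi n)=O(q\sqrt{D/n})$. This
proves (a).

A minimal $F_{p\Delta}$ geodesic exists by the Hopf--Rinow theorem. By (a)
it contains a point that fails to commute with some $Z_j$. Conjugation by
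$Z_j$ is an isometry fixing $I$ and $U$, and so produces a second minimal
geodesic. \qed

The uniqueness hypothesis of Proposition~4 of~\cite{Nielsen}, under which
the distance reduces to a closest vector problem, therefore fails for
almost all diagonal unitaries in these metrics.

\section{Conclusion}

We have determined the length of minimal $F_1$ curves to typical diagonal
and general unitaries. Over an exponentially wide range of ancilla numbers,
the squared length times the number of qubits is proportional to the number
of parameters of the target. The exponential bound for Pauli geodesics thus
survives for arbitrary curves, but only after division by $\sqrt n$, and
its exponent drops once ancillas are allowed. The diameter bound also shows
that the largest circuit lower bound obtainable from the $F_1$ distance has
order exactly $2^n/\sqrt n$.

Several questions remain. (a) With unlimited ancillas, the exponent for
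diagonal unitaries lies between $n/4$ and $n/3$, and for general unitaries
between $n/2$ and $4n/5$. What are the true values? (b) Does
$\ell(U)\sqrt{\ln D}/D$ converge for Haar random $U$, and to what limit?
(c) Do ancillas in an unknown state shorten minimal curves? (d) Can one
exhibit an explicit unitary with a long minimal geodesic?

\appendix
\section{Probabilistic facts}

\textbf{(P1) Overlap with a fixed matrix.} Let $\|B\|\le1$ and $x>0$. Then
$\Pr[\re\langle U,B\rangle\ge x]$ is at most $e^{-x^2N}$ for the Haar
ensemble, and at most $e^{-x^2N/2}$ for the other two.

For the latter two this is Hoeffding's inequality. For the Haar ensemble,
$\E|\tr U|^{2k}$ is the dimension of the commutant of the representation
$U\mapsto U^{\otimes k}$, which is at most $k!$ by Schur--Weyl duality.
Phase invariance then gives
\[
  \E\,e^{\lambda\re\tr U}=\sum_k\frac{\lambda^{2k}}{4^k(k!)^2}\,
  \E|\tr U|^{2k}\le e^{\lambda^2/4}.
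\]
Since $B$ is a convex combination of unitaries, the same bound holds for
$\re\tr(U^\dagger B)$. Apply Markov's inequality with $\lambda=2xD$.

\textbf{(P2) Random polynomials.} The values of a uniformly random
polynomial over $\mathbb F_2$ of degree at most $d$, at any $2^{d+1}-1$ or
fewer distinct points, are independent and uniform. This is the dual
distance of the Reed--Muller code; see Chapter~13 of~\cite{MS}.

\textbf{(P3) Moments.} Let $Y$ be a real polynomial of degree at most $d$
in uniform random signs that are $4d$-wise independent. Then
$\E Y^4\le9^d(\E Y^2)^2$. This is Bonami's lemma (Chapter~9
of~\cite{ODonnell}), since the moments involved are those of fully
independent signs. For a linear form the constant can be taken to be $3$.
By H\"older's inequality, $\E Y^4\le C(\E Y^2)^2$ implies
$\E|Y|\ge(\E Y^2/C)^{1/2}$.

\textbf{(P4) Kolmogorov's lower tail estimate.} For each $\epsilon>0$ there
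are $\lambda_0\ge1$ and $\delta_0>0$ with the following property. If
$\sum_xa_x^2=1$, $\lambda\ge\lambda_0$ and $\lambda\max_x|a_x|\le\delta_0$,
then independent uniform signs $\xi(x)$ satisfy
$\Pr[\sum_xa_x\xi(x)>\lambda]\ge e^{-(1+\epsilon)\lambda^2/2}$. See
Lemma~8.1 of~\cite{LT}.

\textbf{(P5) Gaussian Hamiltonians.} In probability, $|H|_2\to1$ by the law
of large numbers, and $\|H\|\to2$; see~\cite{AGZ}.

\begin{thebibliography}{99}

\bibitem{Nielsen} M.~A. Nielsen, \emph{A geometric approach to quantum
circuit lower bounds}, Quantum Inf. Comput. \textbf{6}, 213 (2006);
arXiv:quant-ph/0502070.

\bibitem{NDGD} M.~A. Nielsen, M.~R. Dowling, M.~Gu and A.~C. Doherty,
\emph{Quantum computation as geometry}, Science \textbf{311}, 1133 (2006).

\bibitem{Dowling} M.~R. Dowling and M.~A. Nielsen, \emph{The geometry of
quantum computation}, arXiv:quant-ph/0701004.

\bibitem{Brown1} A.~R. Brown, \emph{A quantum complexity lowerbound from
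differential geometry}, arXiv:2112.05724.

\bibitem{Brown2} A.~R. Brown, \emph{Polynomial equivalence of complexity
geometries}, arXiv:2205.04485.

\bibitem{Fang} H.~Fang, \emph{Sharp typical distance and exponential
small-ball bounds in one-step-cliff Nielsen geometry}, arXiv:2609.09642;
see also arXiv:2609.03323.

\bibitem{Liu} X.~Liu and L.~Zheng, \emph{Diameter growth of $U(2^N)$ under
cliff metrics}, arXiv:2611.27466.

\bibitem{Campbell} E.~Campbell, \emph{Random compiler for fast Hamiltonian
simulation}, Phys. Rev. Lett. \textbf{123}, 070503 (2019).

\bibitem{Chen} C.-F. Chen, H.-Y. Huang, R.~Kueng and J.~A. Tropp,
\emph{Concentration for random product formulas}, PRX Quantum \textbf{2},
040305 (2021).

\bibitem{Pisier} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e
de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique
(1980--81).

\bibitem{LKS} G.~H. Low, V.~Kliuchnikov and L.~Schaeffer, \emph{Trading $T$
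gates for dirty qubits in state preparation and unitary synthesis}, Quantum
\textbf{8}, 1375 (2024).

\bibitem{GKW} D.~Gosset, R.~Kothari and K.~Wu, \emph{Quantum state
preparation with optimal $T$-count}, arXiv:2411.04790.

\bibitem{Berry} D.~W. Berry, A.~S. Rawat, S.~Simon and G.~H. Low,
\emph{Unitary synthesis with optimal $T$ and total gate counts},
arXiv:2612.50206.

\bibitem{Yuan} P.~Yuan, S.~Zhang and W.~Zi, \emph{Quantum circuit for
general unitary: improved $T$-count via block flattening and dilation},
arXiv:2608.17846.

\bibitem{Mallat} S.~Mallat and Z.~Zhang, \emph{Matching pursuits with
time-frequency dictionaries}, IEEE Trans. Signal Process. \textbf{41}, 3397
(1993).

\bibitem{LV} Y.~Lyubarskii and R.~Vershynin, \emph{Uncertainty principles
and vector quantization}, IEEE Trans. Inf. Theory \textbf{56}, 3491 (2010).

\bibitem{Gluskin} E.~D. Gluskin, \emph{Extremal properties of orthogonal
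parallelepipeds and their applications to the geometry of Banach spaces},
Math. USSR Sb. \textbf{64}, 85 (1989).

\bibitem{Koridon} E.~Koridon \emph{et al}, \emph{Orbital transformations to
reduce the 1-norm of the electronic structure Hamiltonian for quantum
computing applications}, arXiv:2103.14753.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of
Error-Correcting Codes} (North-Holland, 1977).

\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}
(Cambridge University Press, 2014).

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach
Spaces} (Springer, 1991).

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An
Introduction to Random Matrices} (Cambridge University Press, 2010).

\end{thebibliography}

\end{document}
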